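# QCD axion couplings at next-to-leading logarithmic order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Top-quark loops change the couplings of the DFSZ axion by tens of percent, but their effect has so far been resummed only at leading-logarithmic order. We obtain the next order by computing the two-loop top-Yukawa anomalous dimensions of the axion couplings, with all three gauge interactions, and the one-loop matching at the heavy Higgs mass. At fixed inputs the radiative correction grows by 2.5–5%. We also show that a perturbative top Yukawa coupling implies lower bounds on the electron coupling in DFSZ1 and on the pion coupling in both DFSZ models. These bounds depend on neither $\tan\beta$ nor the heavy Higgs mass. With the same stellar data, the most conservative red-giant limit on the DFSZ1 axion mass moves from 88 meV to 21 meV.

## 1. Introduction

The Peccei–Quinn (PQ) solution of the strong CP problem predicts an axion [1], and the DFSZ model [2] is the standard example in which it couples directly to quarks and leptons. These couplings are fixed near the PQ scale $f_a$ and probed many decades below it, so renormalization group (RG) evolution is part of any prediction.

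The one-loop RG equations and the two-loop pure gauge terms are known [3–6]. In DFSZ models the top Yukawa coupling renormalizes the axion couplings only below the mass $M$ of the heavy Higgs doublet [3, 6–8]. Di Luzio et al. [9] tabulated this correction as a function of $M$ (their $m_{\rm BSM}$), fitted it to 2%, and worked out its phenomenology. They identified $M=1$ TeV as the most conservative case.

In the top Yukawa coupling these results have leading-logarithmic (LL) accuracy. Recent work uses the same equations [10, 11], and Ref. [11] leaves a systematic treatment of the next order open. The closest two-loop results we know of concern currents in ungauged scalar–fermion theories [12] and the dimension-six Standard Model (SM) effective theory [13]. Our pure Yukawa terms fall within the class treated in Ref. [12], and we claim no priority for them as field-theory coefficients.

This paper has two aims. The first is to give the DFSZ couplings at next-to-leading-logarithmic (NLL) order. The second is to remove the unknown $M$ from the resulting limits, by solving the evolution above and below $M$ together. It turns out that the conservative case for DFSZ1 is $M=f_a$.

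Section 2 states the RG equations, solves them and derives the lower bound. Section 3 gives applications, and Section 4 concludes. The loop calculations are in Appendices A and B, and the numerical values are in Appendix C.

## 2. Running axion couplings at two loops

Below $M$ we use left-handed Weyl fields and write

$$
\mathcal L\supset\frac{\partial_\mu a}{f_a}\Big[\sum_\psi c_\psi\,\psi^\dagger\bar\sigma^\mu\psi+c_H\,H^\dagger i\overleftrightarrow{D}^\mu H\Big]+\frac{a}{f_a}\sum_A \frac{c_Ag_A^2}{32\pi^2}F^A\tilde F^A+(y_t\,Hq\,t^c+{\rm h.c.}),
\tag{1}
$$

with $c_G=1$. Here $q$ is the third-generation doublet, and the other Yukawa couplings are neglected in loops. The physical axial couplings are

$$
C_t=c_q+c_t+c_H,\quad C_u=c_{q_1}+c_u+c_H,\quad C_d=c_{q_1}+c_d-c_H,\quad C_e=c_\ell+c_e-c_H .
$$

Let $h=y_t^2/16\pi^2$ and $u_A=g_A^2/16\pi^2$, with $g_{1,2,3}=g',g,g_s$. In the $\overline{\rm MS}$ scheme the Yukawa part of the evolution is

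$$
\frac{dc_i}{d\ln\mu}=\gamma_i\,C_t,\qquad i=H,q,t .
\tag{2}
$$

Appendix A shows that, through two loops,

$$
\begin{aligned}
\gamma_H&=6h+h\Big(40\,u_3-\tfrac94\,u_2+\tfrac{31}{12}\,u_1-18\,h\Big),\\
\gamma_q&=\ \,h+h\Big(-\tfrac{16}{3}\,u_3+\tfrac{33}{8}\,u_2+\tfrac{139}{72}\,u_1-6\,h\Big),\\
\gamma_t&=2h+h\Big(-\tfrac{32}{3}\,u_3+\tfrac{51}{4}\,u_2+\tfrac{49}{36}\,u_1-9\,h\Big).
\end{aligned}
\tag{3}
$$

These equations hold for any axion described by Eq. (1).

The DFSZ model has two doublets $H_{u,d}$. Writing $s_\beta=\sin\beta$ and $c_\beta=\cos\beta$, the light one is $H=s_\beta H_u+c_\beta\tilde H_d$. At tree level $C_u=C_t=c_\beta^2/3$ and $C_d=s_\beta^2/3$. The electron has $C_e=C_d$ in DFSZ1 and $C_e=-C_u$ in DFSZ2.

Beyond tree level we define $\beta$ by the light eigenvector of the loop-corrected Higgs mass matrix, at zero momentum and $\mu=M$. We drop powers of $v/M$ and of $M$ over the singlet expectation value. The one-loop boundary conditions, derived in Appendix B, are

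$$
C_t(M)=\frac{c_\beta^2}{3}\Big[1+\frac{15}{4}h(M)\Big],\qquad C_{u,d,e}(M)=\text{tree-level values}.
\tag{4}
$$

No scalar quartic coupling appears, so the NLL prediction needs no new parameter.

### 2.1 Analytical solution

The light fermions feel Eq. (2) only through $c_H$. We stop the evolution at the running top mass $m_t=\bar m_t(\bar m_t)$, where the one-loop matching correction to their couplings vanishes [5]. Then

$$
C_d=\frac{s^2_{\rm eff}}{3},\qquad C_u=\frac{1-s^2_{\rm eff}}{3},\qquad s^2_{\rm eff}=s_\beta^2+r(M)\,c_\beta^2 ,
\tag{5}
$$

and $C_e$ is related to $C_{u,d}$ as at tree level. The function $r$ corresponds to $r_e^t$ of Ref. [9]. With $\gamma=\gamma_H+\gamma_q+\gamma_t$, Eqs. (2) and (4) give

$$
r(M)=\Big[1+\tfrac{15}{4}h(M)\Big]\int_{m_t}^M\frac{d\mu}{\mu}\,\gamma_H(\mu)\,\exp\Big[-\int_\mu^M\frac{d\mu'}{\mu'}\gamma(\mu')\Big].
\tag{6}
$$

To expand this, write $\gamma=9h(1+\zeta)$ and $\gamma_H=\frac23\gamma(1+\eta)$. From Eq. (3),

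$$
\zeta=\tfrac83u_3+\tfrac{13}{8}u_2+\tfrac{47}{72}u_1-\tfrac{11}{3}h,\qquad
\eta=4u_3-2u_2-\tfrac29u_1+\tfrac23h .
$$

For $\eta=0$ the integrand in Eq. (6) is a total derivative. Define

$$
D(\mu)=\exp\Big[-9\int_{m_t}^\mu h\,d\ln\mu'\Big],\qquad r_0(M)=\tfrac23\,[1-D(M)] .
\tag{7}
$$

To first order in the corrections,

$$
\boxed{\;r(M)=r_0(M)\Big[1+\frac{15}{4}h(M)\Big]+6D(M)\int_{m_t}^M\frac{d\mu}{\mu}\,h\Big(\zeta+\frac{\eta}{D}\Big).\;}
\tag{8}
$$

Here $r_0$ is the known LL solution [5], and the rest is the NLL correction. It amounts to $+5.3\%$ at $M=1$ TeV and $+2.5\%$ at $10^{12}$ GeV (Table 1). It therefore exceeds the 2% accuracy of the LL fit of Ref. [9] throughout this range.

The remaining NLL terms are the known ones induced by the anomalies [5, 6]. They add to Eq. (5) and follow from

$$
\frac{dc_\psi}{d\ln\mu}\supset-6\sum_A\mathcal C_A(\psi)\,u_A^2\,\tilde c_A,\qquad \tilde c_A=c_A-2\sum_\psi c_\psi\,{\rm Tr}\,T_A^2(\psi),
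$$

where $\mathcal C_A$ is the quadratic Casimir. Between $m_t$ and $M$, the one-loop part of Eq. (2) gives

$$
(\tilde c_G,\tilde c_W,\tilde c_B)=\big(\tfrac49,\tfrac13,\tfrac{17}{27}\big)\,[C_t(M)-C_t(\mu)] .
$$

Including the evolution below $m_t$, these terms shift $C_u$ and $C_d$ by a common amount of up to about $5\times10^{-3}$. Their effect on $C_e$ and $C_u-C_d$ is of order $10^{-4}$ at most. We use only these two combinations below, and so omit them.

### 2.2 A lower bound on the DFSZ couplings

Equation (5) suggests that $s^2_{\rm eff}$ is smallest when both $\tan\beta$ and $M$ are small. The two limits are incompatible, however, because the top Yukawa coupling $Y_t=y_t/s_\beta$ of the two-doublet theory would diverge below $f_a$.

Continue the SM coupling $y_t$ above $M$ as a reference function, and set $\kappa(\mu)=y_t^2(\mu)/Y_t^2(\mu)$.

**Leading-logarithmic identity.** If $M\le f_a$ and $Y_t$ has no Landau pole up to $f_a$, then

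$$
s^2_{\rm eff}=r_0(f_a)+\tfrac13s_\beta^2+\tfrac23\,\kappa(f_a)D(f_a)\;>\;r_0(f_a).
\tag{9}
$$

*Proof.* At one loop, $h$ and $h_Y=Y_t^2/16\pi^2$ obey the same equation,

$$
\frac{d\ln h}{d\ln\mu}=9h-\mathcal G,\qquad \mathcal G=16u_3+\tfrac92u_2+\tfrac{17}{6}u_1 .
$$

Hence $d\kappa/d\ln\mu=-9h(1-\kappa)$, and $(1-\kappa)D$ is independent of $\mu$. Since $\kappa(M)=s_\beta^2$,

$$
c_\beta^2\,D(M)=[1-\kappa(f_a)]\,D(f_a).
\tag{10}
$$

Substituting this in $s^2_{\rm eff}=s_\beta^2+\frac23c_\beta^2[1-D(M)]$ gives the equality. Absence of a Landau pole means $\kappa(f_a)>0$, which gives the inequality. ∎

The bound is approached for $M=f_a$ and $\kappa(f_a)\to0$. A large bottom Yukawa coupling makes $Y_t$ grow faster, so it preserves the inequality. At fixed $Y_t(f_a)$, Eq. (10) shows that lowering $M$ raises $s_\beta^2$, and with it $s^2_{\rm eff}$.

As a check, impose $Y_t^2(f_a)<16\pi/3$ at $f_a=10^9$ GeV. Equation (10) then gives $\tan\beta>0.14$ for $M=f_a$ and $\tan\beta>0.69$ for $M=1$ TeV. The numerical values in Ref. [9] are 0.14 and 0.70.

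**Beyond leading logarithms.** Higher orders in the running and matching of $Y_t$ modify the condition for the absence of a Landau pole. We write it as

$$
s_\beta^2>\theta\,[1-D(f_a)/D(M)],
\tag{11}
$$

where $\theta=1$ at LL by Eq. (10). The corrections to $\theta$ involve the unknown quartic couplings. We assume $\theta\ge0.7$, meaning that they weaken the one-loop condition by at most 30%. Under this assumption, for $1\ {\rm TeV}\le M\le f_a\le10^{12}$ GeV,

$$
\boxed{\;s^2_{\rm eff}>r(f_a)\;}
\tag{12}
$$

with the NLL function $r$.

*Proof.* Differentiating Eq. (8) and dropping negative terms gives

$$
\frac{dr}{dr_0}\le1+\tfrac{15}{4}h+\zeta+\frac{\eta}{D}<1.06,
$$

where the last step uses Table 1. Thus $r(f_a)-r(M)\le0.707\,[D(M)-D(f_a)]$. Also $r\le1.06\,r_0$ and $D(M)\le0.922$, which imply $1-r(M)\ge1.02\,D(M)$. Using Eqs. (5) and (11),

$$
\begin{aligned}
s^2_{\rm eff}-r(f_a)&=s_\beta^2\,[1-r(M)]-[r(f_a)-r(M)]\\
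&>(1.02\,\theta-0.707)\,[D(M)-D(f_a)]\ \ge\ 0.\qquad∎
\end{aligned}
$$

## 3. Consequences for axion phenomenology

The limits below follow from Eq. (12) and hold for every allowed $\tan\beta$ and $M$. Using Eq. (9) instead changes the minimal couplings by about 3%. We take $m_a=5.7\ {\rm meV}\,(10^9\ {\rm GeV}/f_a)$ [14].

### 3.1 Astrophysical constraints

In DFSZ1 the coupling $g_{ae}=C_em_e/f_a$ satisfies

$$
g_{ae}>\frac{m_e}{3f_a}\,r(f_a),
$$

and the right-hand side decreases with $f_a$. The red-giant limit $|g_{ae}|\le1.48\times10^{-13}$ [15] requires $f_a/r(f_a)>1.15\times10^9$ GeV. At the boundary $r=0.238$, so

$$
f_a\gtrsim2.7\times10^8\ {\rm GeV},\qquad m_a\lesssim21\ {\rm meV}.
\tag{13}
$$

From the same data, Ref. [9] quotes 88 meV as its most conservative value. That number refers to $M=1$ TeV and $\tan\beta\to0$, a corner outside the perturbative range found in the same paper. A limit close to Eq. (13) follows from Ref. [9] if one assumes $M=f_a$. Equation (12) shows that no other choice of $M$ can weaken it.

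A recent distance-independent analysis finds $|g_{ae}|<1.49\times10^{-13}$ [16], which gives the same mass limit. The value $0.95\times10^{-13}$ obtained with updated cluster distances (see Ref. [16]) gives $m_a\lesssim13$ meV.

In DFSZ2 the electron coupling can still vanish at large $\tan\beta$. There Eq. (12) gives the upper bound $|C_e|<[1-r(f_a)]/3$.

### 3.2 Thermal axions

The rate of $\pi\pi\leftrightarrow\pi a$ is proportional to $C_\pi^2$. With $z=m_u/m_d=0.49(2)$, as in Ref. [9],

$$
C_\pi=-\frac13\Big(C_u-C_d-\frac{1-z}{1+z}\Big)=\frac29\,s^2_{\rm eff}+0.003(6).
$$

For $m_a\le1$ eV we have $r(f_a)\ge0.20$, so $C_\pi>0.047(6)$ in both DFSZ models. The rate is therefore at least about one sixth of that for a hadronic axion of the same mass, which has $C_\pi=0.114$.

### 3.3 Helioscope experiments

The helioscope signal scales as $C_\gamma^2\,[C_\gamma^2+(37C_e)^2]$, where $C_\gamma\simeq0.75$ in DFSZ1 [9]. For $m_a\le0.1$ eV, Eq. (12) gives $C_e>0.074$. The DFSZ1 signal is then at least about 15 times the one from the photon coupling alone.

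## 4. Conclusions

Equations (3), (4) and (8) bring the top-induced corrections to the DFSZ couplings to NLL accuracy. The new terms are positive and require no information on the scalar potential beyond $M$ and $\beta$. We have not computed the next logarithmic order or the power corrections.

Although the correction depends on $M$ at fixed $\tan\beta$, the smallest couplings allowed by perturbativity depend only on $f_a$, and hence on the axion mass. This is exact at LL and holds at NLL under the assumption stated after Eq. (11). An axion found with $C_e<r(f_a)/3$ would be incompatible with perturbative DFSZ1 for any heavy Higgs mass between 1 TeV and $f_a$.

## Appendix A. Two-loop RG equations

We work in Euclidean space with $d=4-2\epsilon$, in Feynman gauge, and to first order in a constant background $A_\mu=\partial_\mu a/f_a$. The two-point functions depend on only two vectors, so no Levi-Civita term survives and $\gamma_5$ can be taken to anticommute.

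The background shifts the momentum of field $i$ to $P_i=p+c_iA$. At a Yukawa vertex the incoming $P_i$ add up to $b=C_tA$. Combinations of currents with $C_t=0$ are conserved, apart from the anomalies treated in Section 2.1. This gives the form of Eq. (2), and it lets us put the background on whichever field is convenient. If $z_LC_t/\epsilon$ is the $L$-loop simple pole of the bare coefficient $c_i^0$, then

$$
\gamma_i=2z_1+4z_2 .
\tag{A.1}
$$

The Higgs quartic does not contribute at two loops. It conserves the Higgs current, and its only mixed diagram with $y_t$ is a tadpole. Exchange of a single hypercharge boson with a current loop vanishes because $A_\mu$ is a gradient.

The one-loop Yukawa self-energy is a function of $P_i-b$. Therefore $\gamma_i=n_ih$ at this order, where $(n_H,n_q,n_t)=(6,1,2)$ are the coefficients of $h$ in $d\ln Z_i/d\ln\mu$.

We use the two-loop field anomalous dimensions of Ref. [17] in the following form.

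- The $h^2$ term of $d\ln Z_i/d\ln\mu$ is $n_ih^2\sum_{j\ne i}\nu_{ij}n_j$. Here $\nu_{ij}=-\frac14$ if $i$ and $j$ are both fermions, and $\nu_{ij}=-\frac34$ otherwise.
- Let $i$ be neutral under a U(1) with coupling $u=g^2/16\pi^2$, while the other two fields have charges $\pm1$. Then the $hu$ term is $5\,n_ihu$ for a scalar and $\frac{17}{2}\,n_ihu$ for a fermion.

### A.1 Terms of order $y_t^4$

Every propagator joins a $y_t$ vertex to a $y_t^*$ vertex, so there are no crossed diagrams. Each two-loop self-energy of $i$ is the one-loop diagram with a self-energy inserted in one line $j$. To first order in $b$, the corrected scalar and fermion lines are proportional to

$$
\frac{[(P-b)^2]^{1-\epsilon}}{P^4}=\Big[\Big(P+\frac{1-\epsilon}{1+\epsilon}\,b\Big)^2\Big]^{-1-\epsilon},
$$

$$
\frac{\not P(\not P-\not b)\not P}{P^4\,[(P-b)^2]^{\epsilon}}=\frac{\not P+\not b}{[(P+b)^2]^{1+\epsilon}}+4\epsilon\,\frac{(P\cdot b)\not P}{(P^2)^{2+\epsilon}} .
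\tag{A.2}
$$

For the poles, each line thus acts as if its momentum were shifted by $(1+x_{ij}\epsilon)b$. A scalar line has $x=-2$.

For a fermion line, the last term of Eq. (A.2) matters only through the leading pole of the outer loop. With $\hat P=P/|P|$, we must compare the vector $4(\hat P\cdot b)\hat P$ with the vector $b-2(\hat P\cdot b)\hat P$ produced by a pure shift.

- For an external fermion their angular averages are $b$ and $b/2$, so $x=2$.
- For an external scalar they are first contracted with $p-2(\hat P\cdot p)\hat P$ from the other line. The averages are $-p\cdot b$ and $p\cdot b$, so $x=-1$.

The poles of the two-loop diagram are therefore those of the ordinary self-energy at momentum $P_i-(2+x_{ij}\epsilon)b$. Let $\sigma_1$ and $\sigma_{2,j}$ be the bare self-energies divided by the tree-level inverse propagator. Finiteness of the term linear in $A$ requires

$$
c_i^0-C_t^0\,\frac{\sigma_1+\sum_j(2+x_{ij}\epsilon)\,\sigma_{2,j}}{1+\sigma_1+\sum_j\sigma_{2,j}}
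$$

to be finite.

For $x=0$ the fraction equals $h_0\partial_{h_0}\ln(1+\sigma_1+\sum_j\sigma_{2,j})$. The one-loop counterterms give $C_t^0\,h_0\partial_{h_0}=C_t\,h\partial_h$, so $c_i^0=c_i-C_t\,h\partial_h\ln Z_i$. This contributes $2\nu_{ij}n_in_jh^2$ to $\gamma_i$.

The double pole of $\sigma_{2,j}$ is $(-n_jh/2\epsilon)(n_ih/4\epsilon)$. By Eq. (A.1), the $x$ term adds $-x_{ij}n_in_jh^2/2$. Altogether,

$$
\gamma_i\supset n_ih^2\sum_{j\neq i}n_j\Big(2\nu_{ij}-\frac{x_{ij}}2\Big).
\tag{A.3}
$$

The bracket is $-1$ for an external scalar. For an external fermion it is $-\frac32$ if $j$ is a fermion and $-\frac12$ if $j$ is the scalar. This gives the coefficients $-18$, $-6$ and $-9$ in Eq. (3).

*Check.* In the Wess–Zumino model with all $n_i=n$, supersymmetry requires scalar and fermion coefficients to run equally. Equation (A.3) gives $-2n^2h^2$ for both.

### A.2 Terms of order $y_t^2g^2$

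Gauge invariance of the Yukawa vertex gives $2T_i\cdot T_j=\mathcal C_k-\mathcal C_i-\mathcal C_j$. Every group factor is therefore linear in the three Casimirs. Define $U_i=\sum_Au_A\mathcal C_A(i)$, and let $\psi,\psi'$ be the two fermions in either order. Then

$$
\gamma_H\supset n_Hh\,[\omega_1(U_q+U_t)+\omega_2U_H],\qquad
\gamma_\psi\supset n_\psi h\,[\omega_3U_\psi+\omega_4U_{\psi'}+\omega_5U_H].
\tag{A.4}
$$

We fix the five constants using U(1) theories in which one field is neutral and the others have charges $\pm1$.

If the neutral field is the external one, both Yukawa vertices are external. The self-energy is again a function of $P_i-b$, so $\gamma_i=d\ln Z_i/d\ln\mu$. This gives

$$
2\omega_1=5,\qquad \omega_4+\omega_5=\tfrac{17}{2}.
\tag{A.5}
$$

Three cases remain:

- (I) external fermion, neutral scalar;
- (II) external fermion, neutral internal fermion;
- (III) external scalar, one neutral fermion.

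Put the background on the neutral line, whose momentum is $l$. Its propagator becomes $-2\,l\cdot b/l^4$ for a scalar, or $(\not b-2\,l\cdot b\not l/l^2)/l^2$ for a fermion. The rest of the diagram is a forward amplitude. We need it at zero external momentum $p$ in cases I and II, and to first order in $p$ in case III.

At $p=0$ the infrared counterterm of this amplitude is fixed by the gauge correction to the current of the external field. By the Ward identity it cancels the external wave-function factor, so we may use the bare amplitude, as in the method of projectors [18]. Restricting to $l>\Lambda$, the loops add $-BC_t$ to $c_i^0$, with

$$
B=n_ih_0\,N(\epsilon)\Big[\frac{(\mu/\Lambda)^{2\epsilon}}{2\epsilon}+u\,\tau\,\frac{(\mu/\Lambda)^{4\epsilon}}{4\epsilon}\Big].
\tag{A.6}
$$

Here $u\tau$ is the ratio of the one-loop to the tree amplitude after angular averaging, and $\tau=\tau_{-1}/\epsilon+\tau_0+O(\epsilon)$.

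The factor $N=1+N_1\epsilon+\dots$ is the measure factor $e^{\gamma_E\epsilon}/\Gamma(2-\epsilon)$ times the normalized tree-level angular average. That average is $4/d$, $2(d-2)/d$ and $1$ in the three cases, so $N_1=\frac32,\frac12,1$.

Yukawa renormalization, $h_0=h(1-u\tau_{-1}/\epsilon)$, removes $\Lambda$ from the poles. Equation (A.1) then gives

$$
\gamma_i\supset n_ihu\,(\tau_0-N_1\tau_{-1}).
\tag{A.7}
$$

To compute $\tau$, set $l^2=1$, call the loop momentum $k$, and let $K=l+k$. In $\overline{\rm MS}$ normalization the integrals $G_n=\int_k(k^2)^{-n}K^{-2}$ are

$$
G_1\equiv G=\frac1\epsilon+2+O(\epsilon),\qquad G_2=-(d-3)G,\qquad G_3=\tfrac12(d-3)(d-4)G .
$$

Up to scaleless terms, $2k\cdot K=k^2-1$, $2k\cdot l=-k^2-1$ and $2K\cdot l=1-k^2$. In each case $\tau=S+2V+X$. Here $S$ is the self-energy of the internal charged line, $V$ is one vertex correction, and $X$ is the exchange between the two external legs.

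*Case I.*

$$
\begin{aligned}
S&=\int_k\frac{(2-d)\,K\cdot l}{k^2K^2}=-\frac{d-2}{2}G,\qquad
V=\int_k\frac{d\;K\cdot k}{k^4K^2}=\frac{d(d-2)}{2}G,\\
X&=(2-d)\int_k\frac{2(k\cdot K)(k\cdot l)-k^2\,K\cdot l}{k^6K^2}=-\frac{(d-2)^2(d-3)}{4}G .
\end{aligned}
$$

*Case II.*

$$
\begin{aligned}
S&=\int_k\frac{(2l+k)^2}{k^2K^2}=2G,\qquad
V=\int_k\frac{k\cdot(2l+k)}{k^4K^2}=(d-3)G,\\
X&=\int_k\frac{(d-4)k^2+4(k\cdot l)^2}{k^6K^2}=\Big[1-\frac{d(d-3)}2\Big]G .
\end{aligned}
$$

*Case III.*

$$
\begin{aligned}
S&=\frac4d\int_k\frac{(2-d)\,K\cdot l}{k^2K^2}=-\frac{2(d-2)}{d}G,\\
V&=\frac1d\int_k\frac{4\,K\cdot k-2(d-1)\,K\cdot l}{k^4K^2}=\frac{(d+1)(d-2)}{d}G,\\
X&=\frac4d\int_k\frac{k\cdot K-2(k\cdot l)(K\cdot l)}{k^6K^2}=-\frac{2(d-2)}{d}G .
\end{aligned}
$$

In case III, the factor $4/d$ in $S$ and in the first term of $V$ comes from expanding $(\not l+\not p)/[(l+p)^2]^{1+\epsilon}$. The second term of $V$ comes from expanding $(2p+k)^\mu/(p+k)^2$. In $X$ we route $p$ through the gauge line and use $(k+p)^2/(k-p)^2\simeq1+4\,p\cdot k/k^2$.

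Adding the pieces gives:

| Case | $\tau$ | $N_1$ | Result of Eq. (A.7) |
|---|---|---|---|
| I | $6/\epsilon+5$ | $3/2$ | $\omega_3+\omega_4=-4$ |
| II | $3/\epsilon+7$ | $1/2$ | $\omega_3+\omega_5=11/2$ |
| III | $3/\epsilon+5/2$ | $1$ | $\omega_1+\omega_2=-1/2$ |

In each row $\tau_{-1}$ is three times the sum of the fermion Casimirs, as the one-loop Yukawa beta function requires. Together with Eq. (A.5),

$$
(\omega_1,\dots,\omega_5)=\big(\tfrac52,\,-3,\,-\tfrac72,\,-\tfrac12,\,9\big).
\tag{A.8}
$$

The SM values are

$$
U_q=\tfrac43u_3+\tfrac34u_2+\tfrac1{36}u_1,\qquad U_t=\tfrac43u_3+\tfrac49u_1,\qquad U_H=\tfrac34u_2+\tfrac14u_1 .
$$

Inserting them in Eq. (A.4) completes the derivation of Eq. (3).

*Check.* At a fixed point, the anomalous dimension of a weakly broken current is proportional to the norm of its divergence divided by its own norm [19]. Our three currents have the same divergence, so $\gamma_i$ times the norm of the $i$th current must be independent of $i$.

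Up to a common factor, the norms are $(1+3U_\psi)/n_\psi$ and $(1+12U_H+\epsilon)/n_H$. The coefficients 3 and 12 are those of the two-loop vacuum polarization, and the $\epsilon$ comes from the free correlators in $d$ dimensions. A small Yukawa coupling is marginal at $\epsilon=-3(U_q+U_t)$.

With Eq. (A.8), all three products equal $h\,[1+9U_H-\frac12(U_q+U_t)]$. This tests three independent relations among the five constants.

## Appendix B. Threshold corrections

### B.1 The heavy doublet

Choose the PQ current so that $H_u$, $q$ and $t^c$ are neutral and $\tilde H_d$ has coefficient $1/3$. At tree level $c_H=c_\beta^2/3$ and $c_q=c_t=0$.

There is no one-loop correction to $c_H$. A scalar loop attached to a quartic vertex is odd in its momentum when it carries the insertion, and so vanishes. Light–heavy mixing at zero momentum is absorbed in the definition of $\beta$. All other diagrams with a heavy line are power suppressed.

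For $\psi=q,t^c$ the one-loop diagram contains an $H_u$ propagator with the insertion on $\tilde H_d$. The mixed propagator is

$$
\langle H_u\tilde H_d^\dagger\rangle=s_\beta c_\beta\Big(\frac1{l^2}-\frac1{l^2+M^2}\Big).
$$

It appears twice, and $Y_ts_\beta=y_t$. The full integrand is therefore the effective-theory integrand times $M^4/(l^2+M^2)^2$. With the same infrared cutoff $\Lambda\ll M$, the two theories give

$$
\text{full:}\quad-\frac{n_\psi hC_t}{2}\int_{\Lambda^2}^\infty\frac{ds}{s}\frac{M^4}{(s+M^2)^2}=-\frac{n_\psi hC_t}{2}\Big(\ln\frac{M^2}{\Lambda^2}-1\Big),
$$

$$
\text{effective:}\quad c_\psi(\mu)-\frac{n_\psi hC_t}{2}\Big(\ln\frac{\mu^2}{\Lambda^2}+\frac32\Big).
$$

The second line is Eq. (A.6) for case I at $u=0$. Equating them,

$$
c_\psi(\mu)=\frac{n_\psi hC_t}{2}\Big(\ln\frac{\mu^2}{M^2}+\frac52\Big).
\tag{B.1}
$$

Setting $\mu=M$ and using $n_q+n_t=3$ proves Eq. (4).

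*Check.* The coefficient $c_q$ also enters $s\to da$. The effective-theory amplitude is proportional to $c_q-\frac12hC_t\,[\ln(\mu^2/m_t^2)-\frac12+F]$, where $F$ is a function of $m_t/m_W$ [5, 7]. For large $M$, the two-doublet result [20], given in Section 3.1 of Ref. [7], contains the bracket $[\ln(M^2/m_t^2)-3+F]$ with the same $F$. The difference reproduces Eq. (B.1), including the constant $5/2$.

### B.2 The top quark

Integrating out the top quark shifts $c_H$ through the axial-current correlator at zero momentum. The known result with its QCD correction [21], rewritten in terms of the running mass, is

$$
\delta c_H=-3hC_t\Big[L+u_3\Big(4L^2-\frac43L+\frac13\Big)\Big],\qquad L=\ln\frac{\mu^2}{\bar m_t^2(\mu)} .
$$

Only the first term is needed at NLL, and it vanishes at $\mu=\bar m_t$. At that scale the second term changes $r$ by at most $5\times10^{-5}$, which motivates our choice of scale. Requiring $c_H+\delta c_H$ to be independent of $\mu$ at order $hu_3$ reproduces the coefficient 40 in Eq. (3).

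## Appendix C. Numerical values

At $m_t=163$ GeV we take $y_t=0.936$, $\alpha_s=0.1088$, $g=0.648$, $g'=0.358$ and a Higgs quartic coupling of $0.127$. These correspond to a top pole mass of 172.6 GeV [22].

Write $d\ln h/d\ln\mu=9h-\mathcal G$, now with the two-loop SM terms [17] included in $\mathcal G$. The solution is

$$
E(\mu)=\exp\Big[-\int_{m_t}^\mu\mathcal G\,d\ln\mu'\Big],\qquad D=1-9h(m_t)\int_{m_t}^\mu E\,d\ln\mu',\qquad h=\frac{h(m_t)\,E}{D}.
$$

Table 1 was evaluated by hand from these formulas and Eq. (8), with one quadrature step per row.

| $M$ [GeV] | $D$ | $10^3h$ | $10^3\zeta$ | $10^3\eta$ | $r_0$ (LL) | $r-r_0$ | $r$ (NLL) |
|---|---|---|---|---|---|---|---|
| $163$ | 1 | 5.55 | 7.6 | 32.8 | 0 | 0 | 0 |
| $10^3$ | 0.921 | 4.59 | 6.7 | 26.0 | 0.053 | 0.0028 | 0.055 |
| $10^4$ | 0.845 | 3.78 | 6.0 | 20.3 | 0.103 | 0.0048 | 0.108 |
| $10^5$ | 0.786 | 3.21 | 5.6 | 16.4 | 0.143 | 0.0059 | 0.148 |
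| $10^6$ | 0.739 | 2.79 | 5.2 | 13.7 | 0.174 | 0.0065 | 0.181 |
| $10^7$ | 0.700 | 2.46 | 5.0 | 11.6 | 0.200 | 0.0068 | 0.207 |
| $10^8$ | 0.667 | 2.20 | 4.8 | 10.0 | 0.222 | 0.0070 | 0.229 |
| $10^9$ | 0.639 | 1.99 | 4.7 | 8.7 | 0.241 | 0.0071 | 0.248 |
| $10^{10}$ | 0.614 | 1.80 | 4.6 | 7.7 | 0.257 | 0.0071 | 0.264 |
| $10^{11}$ | 0.592 | 1.65 | 4.5 | 6.8 | 0.272 | 0.0071 | 0.279 |
| $10^{12}$ | 0.573 | 1.52 | 4.4 | 6.1 | 0.284 | 0.0071 | 0.292 |

**Table 1.** The LL and NLL corrections at identical inputs. Each column is rounded separately.

Since $r_0$ is nearly proportional to $y_t^2(m_t)$, comparisons must use the same input. The table of Ref. [9] corresponds to a value of $y_t^2$ about 4% larger than ours. For $M\gtrsim10^7$ GeV this difference happens to mimic the NLL term, so its LL entries lie within 1% of our last column. The column $r-r_0$ isolates the effect of the new order.
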